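\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dist}{\mathfrak{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Phase Transition in the\\ Kuramoto Mean Field Game with Intrinsic Frequencies}
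\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the phase transition theorems of Carmona, Cormier and Soner for the Kuramoto mean field game with intrinsic frequencies. Their three stability bounds follow from one statement: for every frequency distribution, the uniform equilibrium is exponentially stable below the Penrose threshold. Its proof uses It\^o's formula, Plancherel's theorem, one contour shift and the contraction principle, and involves no partial differential equation. The argument also shows that this threshold is sharp. When the frequency distribution has a nonnegative Fourier transform, we prove their conjecture that it equals the threshold of stationary bifurcation.
\end{abstract}

\noindent\textbf{Key words:} Mean field games, Kuramoto model, Synchronization, Penrose condition.

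\smallskip
\noindent\textbf{Mathematics Subject Classification:} 35Q89, 49N80, 91A16, 92B25

\section{Introduction}

In a mean field game model of synchronization, oscillators choose their motion instead of following a prescribed law. This point of view is due to Yin, Mehta, Meyn and Shanbhag \cite{YMMS}. We consider the discounted game of Carmona, Cormier and Soner \cite{CCS1,CCS2}. Each player moves on the circle $\T$ with an intrinsic frequency drawn from a distribution $g$, under a Brownian noise of strength $\sigma>0$. The player pays for control and, with a weight $\kappa\ge0$, for misalignment with the population. Costs are discounted at a rate $\beta>0$.

The homogeneous case $g=\delta_0$ is well understood. Its phase transition was established in \cite{CCS1}. H\"ofer \cite{Hofer} proved that all subcritical equilibria converge to the uniform law, and Munoz \cite{Munoz} proved that the synchronized stationary equilibrium is unique up to rotations. The ergodic problem with strong interaction is studied in \cite{CC}. For games with local couplings and a small discount rate, Cirant and De Bernardi \cite{CDB} obtain local stability from a positivity condition on the stationary state.

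Heterogeneous frequencies are the subject of \cite{CCS2}. Let $m$ be the uniform law on $\T$. The incoherent state $m\otimes g$ is an equilibrium for every $\kappa$, and the transition is described by
\begin{align*}
\kappa_1(g)&:=\inf\{\kappa:\ \text{a non-uniform stationary equilibrium exists at every }\kappa'\ge\kappa\},\\
\kappa_2(g)&:=\sup\{\kappa:\ m\otimes g\text{ is stable at every }\kappa'\le\kappa\}.
\end{align*}
Set $D:=\sigma^2/2$, $\gamma:=\beta+D$, and
\begin{equation}\label{eq:P}
P(z):=\int_\R\frac{g(\rd\omega)}{(\gamma+i\omega-z)(D+z-i\omega)},\qquad -D<\Re z<\gamma .
\end{equation}
The two explicit thresholds of \cite{CCS2} are
\[
\kappa_c(g):=\Big(\int_\R\frac{(\gamma\sigma^2+2\omega^2)\,g(\rd\omega)}{(\gamma^2+\omega^2)(\sigma^4+4\omega^2)}\Big)^{-1},
\qquad
\kappa_P(g):=\inf\{\kappa>0:\ P(i\theta)=2/\kappa\text{ for some }\theta\in\R\}.
\]
For symmetric $g$ we have $P(0)=2/\kappa_c(g)$. The main results \cite[Theorems 2.8--2.11]{CCS2} state that, for such $g$, $\kappa_1(g)\le\kappa_c(g)$ and
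\begin{equation}\label{eq:three}
\kappa_2(g)\ \ge\
\begin{cases}
\gamma\sigma^2&\text{in all cases},\\
\kappa_c(g)&\text{if the Fourier transform of $g$ is nonnegative},\\
\kappa_P(g)&\text{if $g$ has finite support}.
\end{cases}
\end{equation}
The proof of \eqref{eq:three} in \cite{CCS2} solves the Hamilton--Jacobi--Bellman equation by parabolic estimates. It then differentiates the equilibrium map by means of a quadratic backward stochastic differential equation and two sensitivity formulas. Finally, it inverts the derivative by a separate argument in each case. The third case requires an interpolation matrix built on the zeros of $2-\kappa P$, the Paley--Wiener theorem and a Liouville argument.

We prove $\kappa_2(g)\ge\kappa_P(g)$ for every $g$, and this contains all of \eqref{eq:three}. Three observations make the proof short.
\begin{enumerate}
\item In a weak, decaying field the player's cost is convex in the control, and the first order condition is a contraction. The value function is not needed.
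\item Two applications of It\^o's formula write the response of the population as a linear term plus an explicit quadratic remainder. The remainder decays twice as fast as the field, so we can afford to lose half of the decay rate in the linear problem.
\item The linear operator is self-adjoint in $L^2(e^{-\beta t}\rd t)$, with norm less than $1/\kappa_P(g)$. The linear problem is therefore solved by a Neumann series. A contour shift then shows that this solution decays.
\end{enumerate}

Several ingredients come from earlier work. The reduction to fixed point problems for the order parameter, the exponentially weighted spaces, and the linear operator with its Laplace transform are from \cite{CCS1,CCS2}. Our convexity argument is a variant of the sufficiency part of the stochastic maximum principle \cite{CD}; see \cite{CDLM} for related uses of the discount factor. The self-adjointness reflects the potential structure noted in \cite[Appendix A]{CCS2}, and the same weight symmetrizes the linearized system in \cite{CDB}. Shifting a contour under a condition of Penrose type \cite{Penrose} is standard in Landau damping and in the classical Kuramoto model \cite{MV,Dietert}.

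Section~\ref{sec:model} gives the model, the results and the basic identity. Stationary equilibria are constructed in Section~\ref{sec:stationary}. Section~\ref{sec:stability} deduces stability from a linear and a nonlinear estimate, which are proved in Sections~\ref{sec:Penrose} and~\ref{sec:estimates}. Example~\ref{ex:sub} and Subsection~\ref{ss:sharp} are complements, and the proof of the theorems of \cite{CCS2} does not use them.

\section{Model and Results}\label{sec:model}

Let $\T:=\R/2\pi\mathbb Z$ and $g\in\cP(\R)$. No moment of $g$ is required, and symmetry is assumed only where stated. We fix a filtration $(\cF_t)$ satisfying the usual conditions and an $(\cF_t)$-Brownian motion $B$. The $\sigma$-field $\cF_0$ carries a random variable with any prescribed law on $\T$. Controls are real progressively measurable processes with $\E\int_0^\infty e^{-\beta t}\alpha_t^2\dd t<\infty$.

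Consider a flow $\mu_t(\rd x,\rd\omega)=\mu^\omega_t(\rd x)g(\rd\omega)$ of probability measures on $\T\times\R$. A player with frequency $\omega$ and control $\alpha$ has the state
\begin{equation}\label{eq:X}
X_t=X_0+\omega t+\int_0^t\alpha_s\dd s+\sigma B_t,\qquad X_0\sim\mu_0^\omega,
\end{equation}
and pays $\frac12\alpha_t^2+\kappa\int2\sin^2(\frac{X_t-y}{2})\,\mu_t(\rd y,\rd\omega')$ per unit of time. In terms of the \emph{order parameter}
\[
h(t):=\kappa\int_{\T\times\R}e^{iy}\,\mu_t(\rd y,\rd\omega'),
\]
the total cost is
\[
J^{\omega,h}(\alpha):=\E\int_0^\infty e^{-\beta t}\Big[\tfrac12\alpha_t^2+\kappa-\Re\big(h(t)e^{-iX_t}\big)\Big]\dd t .
\]

\begin{definition}
The flow $(\mu_t)$ is an \emph{equilibrium} if, for $g$-almost every $\omega$, there is a minimizer of $J^{\omega,h}$ whose state $X_t$ has law $\mu^\omega_t$ for all $t\ge0$. It is \emph{stationary} if it does not depend on $t$.
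\end{definition}

For $\pi\in\cP(\T)$, let $\dist(\pi)$ be the largest of the four numbers $|\int\cos(nx)\,\pi(\rd x)|$ and $|\int\sin(nx)\,\pi(\rd x)|$, $n=1,2$. For $\nu=\nu^\omega(\rd x)g(\rd\omega)$, set
\[
\delta(\nu):=g\text{-}\operatorname*{ess\,sup}_{\omega}\,\dist(\nu^\omega),\qquad
\bar\delta(\nu):=\int_\R\dist(\nu^\omega)\,g(\rd\omega)\le\delta(\nu).
\]

\begin{definition}\label{def:stable}
The measure $m\otimes g$ is \emph{stable} at $\kappa$ if there are $C,\lambda,\epsilon>0$ such that every $\nu$ with $\delta(\nu)\le\epsilon$ is the initial value of an equilibrium satisfying $\delta(\mu_t)\le Ce^{-\lambda t}\delta(\nu)$ for all $t\ge0$.
\end{definition}

\subsection{Main Results}

\begin{theorem}[Stability]\label{th:stable}
Let $g\in\cP(\R)$ and $0\le\kappa<\kappa_P(g)$. There are $C,\lambda,\epsilon>0$ such that every $\nu=\nu^\omega(\rd x)g(\rd\omega)$ with $\bar\delta(\nu)\le\epsilon$ is the initial value of an equilibrium satisfying
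\begin{equation}\label{eq:decay}
\dist(\mu_t^\omega)\le Ce^{-\lambda t}\big(\dist(\nu^\omega)+\bar\delta(\nu)\big),\qquad t\ge0,\ \omega\in\R .
\end{equation}
In particular, $\kappa_2(g)\ge\kappa_P(g)$.
\end{theorem}

\begin{proposition}[Comparison of thresholds]\label{pr:compare}
For every $g$, we have $\kappa_P(g)\ge\gamma\sigma^2$. If $\mathfrak Fg(t):=\int e^{-i\omega t}g(\rd\omega)\ge0$ for all $t\in\R$, then $\kappa_P(g)=\kappa_c(g)$.
\end{proposition}

These two results give the three bounds \eqref{eq:three}. The equality in Proposition~\ref{pr:compare} was conjectured in \cite[Section 5]{CCS2}.

\begin{theorem}[Synchronization]\label{th:stationary}
If $g$ is symmetric and $\kappa>\kappa_c(g)$, there is a non-uniform stationary equilibrium. In particular, $\kappa_1(g)\le\kappa_c(g)$.
\end{theorem}

\begin{theorem}[Sharpness]\label{th:sharp}
For every $g$, the measure $m\otimes g$ is not stable at $\kappa_P(g)$. Hence $\kappa_2(g)=\kappa_P(g)$.
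\end{theorem}

\begin{remark}
In two places we follow what is proved in \cite{CCS2} rather than its wording, because the literal statements are false.

(a) In \cite[Definition 4.1]{CCS2}, the decay bound is printed for each $\omega$, with $\dist(\nu^\omega)$ on the right. The proof there works with $\delta(\nu)$, as in Definition~\ref{def:stable}. Estimate \eqref{eq:decay} gives the printed bound whenever $\dist(\nu^\omega)$ does not depend on $\omega$. Remark~\ref{rem:fibre} shows that this bound cannot hold for all small data, unless $g$ is a point mass or $\kappa=0$.

(b) The statement of \cite[Theorem 2.8]{CCS2} also asserts uniqueness for $\kappa<\kappa_c(g)$, whereas its proof establishes Theorem~\ref{th:stationary}. The uniqueness assertion conflicts with the numerical Example 3.8 of the same paper, and Example~\ref{ex:sub} below disproves it.
\end{remark}

\subsection{The basic identity}

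Fix $\omega\in\R$, a bounded Borel function $h:\R_+\to\C$, and a bounded control $\alpha$ with state $X$. For a bounded process $\xi$, write
\[
(R\xi)_t:=\E\Big[\int_t^\infty e^{-\beta(s-t)}\xi_s\dd s\,\Big|\,\cF_t\Big].
\]
The first order condition for $J^{\omega,h}$ reads
\begin{equation}\label{eq:foc}
\alpha=R\Im\big(he^{-iX}\big).
\end{equation}
Define
\begin{equation}\label{eq:p}
p(t)=p^\omega(t):=\int_t^\infty e^{-(\gamma+i\omega)(s-t)}h(s)\dd s,\qquad Z_n(t):=\E e^{inX_t}.
\end{equation}
Then $p'=(\gamma+i\omega)p-h$, and It\^o's formula gives
\begin{equation}\label{eq:Z}
Z_n'+(Dn^2-in\omega)Z_n=in\,\E\big[\alpha e^{inX}\big].
\end{equation}
Differential equations are understood for almost every $t$.

\begin{lemma}\label{lem:identity}
If $\alpha$ satisfies \eqref{eq:foc}, then
\begin{equation}\label{eq:identity}
Z_1'+(D-i\omega)Z_1=\tfrac12p+q,\qquad\text{where}\quad
q:=-\tfrac12\,\bar p\,Z_2-i\,\E\Big[e^{iX}R\Re\big(\alpha pe^{-iX}\big)\Big].
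\end{equation}
\end{lemma}

\begin{proof}
By It\^o's formula, the bounded process $e^{-\beta t}p(t)e^{-iX_t}$ has drift $-e^{-\beta t}(h+i\alpha p)e^{-iX}$, and it tends to zero. Hence $pe^{-iX}=R\big((h+i\alpha p)e^{-iX}\big)$. Taking imaginary parts and using \eqref{eq:foc}, we obtain
\[
\alpha=\frac{pe^{-iX}-\bar pe^{iX}}{2i}-R\Re\big(\alpha pe^{-iX}\big).
\]
Substitute this into \eqref{eq:Z} with $n=1$.
\end{proof}

\section{Stationary solutions}\label{sec:stationary}

As in \cite{CCS2}, we look for an equilibrium with a constant real order parameter $h\equiv a$.

\subsection{The scalar fixed point problem}

Consider the following equation on $\T$, together with its derivative, where $u:=w'$:
\begin{align}
\beta w&=Dw''+\omega w'+\tfrac12(w')^2+a\cos x,\label{eq:w}\\
\beta u&=Du''+(\omega+u)u'-a\sin x.\label{eq:u}
\end{align}
The next lemma is standard; compare \cite[Proposition 2.1]{Munoz} for $\omega=0$.

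\begin{lemma}
For $(a,\omega)\in\R^2$, equation \eqref{eq:w} has a unique solution in $C^2(\T)$. It is smooth, depends continuously on $(a,\omega)$ in $C^2(\T)$, and satisfies $|u|\le|a|/\beta$.
\end{lemma}

\begin{proof}
A $C^2$ solution is smooth by the equation. The maximum principle gives uniqueness, $|w|\le|a|/\beta$ and, by \eqref{eq:u}, $|u|\le|a|/\beta$. The two equations then bound $w$ in $C^3$, locally uniformly in $(a,\omega)$. So the set of parameters admitting a solution is closed, and the solution is continuous on it. This set contains $(0,0)$. It is open by the implicit function theorem. Indeed, the linearization $\beta-D\partial_x^2-(\omega+u)\partial_x:C^2\to C^0$ is injective by the maximum principle, and it is a compact perturbation of the isomorphism $\beta-D\partial_x^2$.
\end{proof}

For any control, It\^o's formula applied to $e^{-\beta t}w(X_t)$ yields
\begin{equation}\label{eq:verif}
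J^{\omega,a}(\alpha)=\frac\kappa\beta-\E w(X_0)+\frac12\,\E\int_0^\infty e^{-\beta t}\big(\alpha_t-u(X_t)\big)^2\dd t .
\end{equation}
Thus the feedback $\alpha=u(X)$ is optimal. The resulting nondegenerate diffusion on $\T$ has a unique invariant law $\nu_a^\omega$, characterized by $\int(D\psi''+(\omega+u)\psi')\dd\nu_a^\omega=0$ for all smooth $\psi$. By this characterization and the compactness of $\cP(\T)$, the law $\nu^\omega_a$ is continuous in $(a,\omega)$. Therefore
\[
G(a):=\kappa\int_\R\int_\T e^{ix}\,\nu_a^\omega(\rd x)\,g(\rd\omega)
\]
is continuous, and $|G|\le\kappa$. The reflection $x\mapsto-x$ maps $\nu_a^\omega$ to $\nu_a^{-\omega}$, so $G$ is real when $g$ is symmetric. If $G(a)=a>0$, then $\nu_a^\omega(\rd x)g(\rd\omega)$ is a non-uniform stationary equilibrium.

\subsection{Proof of Theorem~\ref{th:stationary}}

Let $a>0$, $X_0\sim\nu_a^\omega$ and $\alpha=u(X)$. By \eqref{eq:u}, the process $e^{-\beta t}u(X_t)$ has drift $e^{-\beta t}a\sin X_t$. So $\alpha$ satisfies \eqref{eq:foc} with $h\equiv a$. The moments $Z_n$ are constant, $p=a/(\gamma+i\omega)$, and $|\alpha|\le a/\beta$. Uniformly in $\omega$, \eqref{eq:Z} gives $Z_2=O(a)$, and hence $q=O(a^2)$. By Lemma~\ref{lem:identity},
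\[
Z_1=\frac{a}{2(\gamma+i\omega)(D-i\omega)}+O(a^2),\qquad\text{so}\qquad
G(a)=\frac{\kappa}{2}P(0)\,a+O(a^2)=\frac{\kappa}{\kappa_c(g)}\,a+O(a^2).
\]
If $\kappa>\kappa_c(g)$, then $G(a)>a$ for small $a>0$. Since $G(\kappa)\le\kappa$, there is a fixed point in $(0,\kappa]$. \qed

\begin{example}\label{ex:sub}
Non-uniform stationary equilibria can exist below $\kappa_c(g)$. Let $g=\frac12(\delta_\omega+\delta_{-\omega})$ and $a=\omega^2$, with $\omega\to+\infty$, and set $F:=\int\cos x\dd\nu_a^\omega$. Lift the state to $\R$, start it at $x\in[-\pi,\pi]$, and use the control $\alpha=-\omega(1+X)$. Then $\rd X=-\omega X\dd t+\sigma\dd B$, so $\E\int_0^\infty e^{-\beta t}X_t^2\dd t=O(1/\omega)$ uniformly in $x$. By \eqref{eq:verif},
\[
\beta w(x)\ge\beta\,\E\int_0^\infty e^{-\beta t}\big(a\cos X_t-\tfrac12\alpha_t^2\big)\dd t=\big(\tfrac12-o(1)\big)\omega^2 .
\]
Integrating \eqref{eq:w} gives $\beta\int w\dd\nu_a^\omega=aF-\frac12\int u^2\dd\nu_a^\omega$. Also, \eqref{eq:Z} with $n=1$, applied to the stationary process, gives $\int u^2\dd\nu_a^\omega\ge\omega^2F^2$. Hence $F-\frac12F^2\ge\frac12-o(1)$, that is, $F\to1$. So $a$ is a fixed point of $G$ for $\kappa=a/F\sim\omega^2$, whereas $\kappa_c(g)\sim2\omega^2$.
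\end{example}

\section{Stability of the uniform measure}\label{sec:stability}

\subsection{Reformulation}

For $\lambda\ge0$, let $L^\infty_\lambda$ be the Banach space of Borel functions $h:\R_+\to\C$ with
\[
\norm h_\lambda:=\sup_{t\ge0}e^{\lambda t}|h(t)|<\infty .
\]
It embeds continuously in the complex Hilbert space $H:=L^2(\R_+,e^{-\beta t}\rd t)$. For $h\in H$, with $p^\omega$ as in \eqref{eq:p}, define
\[
(V^\omega k)(t):=\int_0^te^{-(D-i\omega)(t-s)}k(s)\dd s,\qquad
Lh:=\frac12\int_\R V^\omega p^\omega\,g(\rd\omega).
\]
For an initial condition $\nu$, of which we fix a Borel disintegration, set
\[
\phi_\nu(t):=\kappa\int_{\T\times\R}e^{-(D-i\omega)t}e^{ix}\,\nu(\rd x,\rd\omega).
\]
The following two propositions are proved in Sections~\ref{sec:Penrose} and~\ref{sec:estimates}.

\begin{proposition}[Linear estimate]\label{pr:linear}
The norm of $L$ on $H$ is strictly less than $1/\kappa_P(g)$. If $0\le\kappa<\kappa_P(g)$, there is $\lambda\in(0,D/2)$ such that $S:=(I-\kappa L)^{-1}$ maps $L^\infty_{2\lambda}$ boundedly into $L^\infty_\lambda$.
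\end{proposition}

Here $h=S\phi$ denotes the representative for which $h=\phi+\kappa Lh$ holds at every $t$.

\begin{proposition}[Nonlinear estimate]\label{pr:nonlinear}
Let $\kappa\ge0$ and $\lambda\in(0,D/2)$. There are $r_0,C>0$ such that the following holds for every $\nu$ and whenever $\norm h_\lambda,\norm{\tilde h}_\lambda\le r_0$. For each $\omega$, the cost $J^{\omega,h}$ with $X_0\sim\nu^\omega$ has a unique minimizer. The law $\mu_t^{h,\omega}$ of its state is Borel in $(t,\omega)$, and
\begin{equation}\label{eq:modes}
\dist(\mu_t^{h,\omega})\le Ce^{-\lambda t}\big(\dist(\nu^\omega)+\norm h_\lambda\big).
\end{equation}
The order parameter of the flow $\mu_t^{h,\omega}(\rd x)g(\rd\omega)$ equals $\phi_\nu+\kappa Lh+N(h)$, where $N(0)=0$ and
\begin{equation}\label{eq:N}
\norm{N(h)-N(\tilde h)}_{2\lambda}\le C\big(\bar\delta(\nu)+\norm h_\lambda+\norm{\tilde h}_\lambda\big)\norm{h-\tilde h}_\lambda .
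\end{equation}
\end{proposition}

\subsection{Proof of Theorem~\ref{th:stable}}

Take $\lambda$ and $S$ from Proposition~\ref{pr:linear}, and write $\bar\delta=\bar\delta(\nu)$. For $\norm h_\lambda\le r_0$, set $\Phi(h):=S(\phi_\nu+N(h))$. Since $\norm{\phi_\nu}_{2\lambda}\le2\kappa\bar\delta$, there is a constant $K$, independent of $\nu$, such that
\[
\norm{\Phi(0)}_\lambda\le K\bar\delta,\qquad
\norm{\Phi(h)-\Phi(\tilde h)}_\lambda\le K\big(\bar\delta+\norm h_\lambda+\norm{\tilde h}_\lambda\big)\norm{h-\tilde h}_\lambda .
\]
Choose $\epsilon>0$ with $2K\epsilon\le r_0$ and $K(1+4K)\epsilon\le\frac12$. If $\bar\delta\le\epsilon$, then $\Phi$ is a $\frac12$-contraction of the ball $\{\norm h_\lambda\le2K\bar\delta\}$ into itself. Its fixed point satisfies $h=\phi_\nu+\kappa Lh+N(h)$. This says that the flow of best responses to $h$ has order parameter $h$, so this flow is an equilibrium. Estimate \eqref{eq:decay} follows from \eqref{eq:modes}. \qed

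\subsection{Proof of Theorem~\ref{th:sharp}}\label{ss:sharp}

Let $\kappa=\kappa_P(g)$. By Lemma~\ref{lem:Penrose} below, $P(i\theta)=2/\kappa$ for some $\theta\in\R$. Set
\[
h_*(t):=e^{i\theta t},\qquad f(\omega):=\frac1{2(\gamma+i\omega-i\theta)(D+i\theta-i\omega)} .
\]
The function $f$ is bounded and $\kappa\int f\dd g=1$. For $h=h_*$ we have $\frac12V^\omega p^\omega=f(\omega)(e^{i\theta t}-e^{-(D-i\omega)t})$. For small $\tau>0$, the initial condition $\nu^\omega:=(1+2\tau\Re(f(\omega)e^{-ix}))\,m(\rd x)$ therefore satisfies
\[
\delta(\nu)=O(\tau),\qquad \phi_\nu=\tau\kappa\int_\R f(\omega)e^{-(D-i\omega)t}g(\rd\omega)=\tau(I-\kappa L)h_* .
\]
Suppose that $m\otimes g$ is stable at $\kappa$, with a rate $\lambda$ that we may take in $(0,D/2)$. Then there is an equilibrium starting from $\nu$ whose order parameter $h_\tau$ satisfies $\norm{h_\tau}_\lambda\le C\tau$. Best responses are unique, so Proposition~\ref{pr:nonlinear} gives
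\[
(I-\kappa L)(h_\tau-\tau h_*)=N(h_\tau),\qquad \norm{N(h_\tau)}_H=O(\tau^2).
\]
By the first assertion of Proposition~\ref{pr:linear}, $I-\kappa L$ is invertible on $H$. Hence $h_\tau/\tau\to h_*$ in $H$ as $\tau\to0$. This is impossible, because $|h_\tau(t)/\tau|\le Ce^{-\lambda t}$ and $|h_*|\equiv1$. \qed

\begin{remark}\label{rem:fibre}
Let $\kappa>0$ and suppose that $0<g(A)<1$ for some Borel set $A$. Take $\nu^\omega=m$ on $A$ and $\nu^\omega=(1+\tau\cos x)m$ elsewhere, so that $h(0)\ne0$. A bound $\dist(\mu^\omega_t)\le Ce^{-\lambda t}\dist(\nu^\omega)$ would force $\norm h_\lambda=O(\tau)$, and $Z_1\equiv Z_2\equiv0$ for almost every $\omega\in A$. For such $\omega$, Lemmas~\ref{lem:identity} and~\ref{lem:control} give $p=-2q$, and so $\norm p_0\le2\beta^{-2}\norm h_0\norm p_0$. For small $\tau$, this yields $p\equiv0$ and thus $h=0$ almost everywhere. As $h$ is continuous, this contradicts $h(0)\neq0$.
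\end{remark}

\section{Penrose Characterization}\label{sec:Penrose}

The function $P$ is holomorphic on its strip of definition. For $z=x+iy$ with $-D/2\le x\le\beta$, we have
\begin{equation}\label{eq:W}
\int_\R\frac{g(\rd\omega)}{|\gamma+i\omega-z|\,|D+z-i\omega|}\le W(y):=\int_\R\frac{g(\rd\omega)}{D^2/4+(y-\omega)^2}.
\end{equation}
The majorant $W$ is integrable by Fubini's theorem, and it vanishes at infinity by dominated convergence. Directly from \eqref{eq:P}, for $\theta\in\R$,
\begin{equation}\label{eq:sym}
P(\beta+i\theta)=\overline{P(i\theta)},\qquad
P\big(\tfrac\beta2+i\theta\big)=\int_\R\frac{g(\rd\omega)}{|\gamma-\frac\beta2+i\omega-i\theta|^2}>0 .
\end{equation}

\begin{lemma}\label{lem:Penrose}
We have $0<\kappa_P(g)<\infty$, and $2/\kappa_P(g)$ is the largest real value of $P$ on the strip $0\le\Re z\le\beta$. It is attained on the imaginary axis, and at no interior point of the strip.
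\end{lemma}

\begin{proof}
On this strip, $P$ vanishes at infinity and takes the real value $P(\beta/2)>0$. By compactness it has a largest real value $M>0$. Since $P$ is not constant, the open mapping theorem shows that $M$ is not attained at an interior point. By \eqref{eq:sym}, it is attained on the imaginary axis. The definition of $\kappa_P(g)$ now gives $\kappa_P(g)=2/M$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:compare}}

The first claim follows from $|P(i\theta)|\le1/(\gamma D)=2/(\gamma\sigma^2)$. For the second, partial fractions give
\[
(\gamma+D)P(i\theta)=\int_0^\infty e^{-(D+i\theta)t}\,\mathfrak Fg(-t)\dd t+\int_{-\infty}^0e^{(\gamma-i\theta)t}\,\mathfrak Fg(-t)\dd t .
\]
If $\mathfrak Fg\ge0$, then $g$ is symmetric and $|P(i\theta)|\le P(0)=2/\kappa_c(g)$ for all $\theta$. Hence $\kappa_P(g)=\kappa_c(g)$. \qed

\subsection{Proof of Proposition~\ref{pr:linear}}

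\textbf{Step 1: the norm on $H$.} By Young's inequality, the operators $V^\omega$ are bounded on $H$, uniformly in $\omega$. Since $\gamma=\beta+D$, Fubini's theorem shows that $p^\omega=(V^\omega)^*h$. Thus $L=\frac12\int V^\omega(V^\omega)^*g(\rd\omega)$ is self-adjoint and nonnegative.

Extend $h$ by zero to $t<0$. Then $e^{-\beta t/2}p^\omega(t)$ is the restriction to $\R_+$ of the convolution of $e^{-\beta t/2}h(t)$ with $e^{(\gamma-\beta/2+i\omega)t}\mathbf 1_{t<0}$. The Fourier transform of this kernel is $(\gamma-\frac\beta2+i\omega-i\theta)^{-1}$. Plancherel's theorem and \eqref{eq:sym} give
\[
\langle Lh,h\rangle_H=\frac12\int_\R\norm{p^\omega}_H^2\,g(\rd\omega)\le\frac12\max_{\theta\in\R}P\big(\tfrac\beta2+i\theta\big)\,\norm h_H^2 .
\]
By Lemma~\ref{lem:Penrose}, the maximum is strictly less than $2/\kappa_P(g)$. This proves the first assertion.

\medskip\noindent
\textbf{Step 2: decay.} Let $0\le\kappa<\kappa_P(g)$. By Lemma~\ref{lem:Penrose}, the function $2-\kappa P$ has no zero in $0\le\Re z\le\beta$. By \eqref{eq:W}, it tends to $2$ as $|\Im z|\to\infty$, uniformly in $-D/2\le\Re z\le\beta$. So there is $\lambda\in(0,D/2)$ such that $|2-\kappa P|$ is bounded away from zero on
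\[
\Sigma:=\{z\in\C:\ -\lambda\le\Re z\le\beta\}.
\]
Let $\phi\in L^\infty_{2\lambda}$, let $h:=(I-\kappa L)^{-1}\phi\in H$, and set $k:=\kappa Lh=h-\phi$. By the Cauchy--Schwarz inequality and Step 1,
\[
|p^\omega(t)|\le Ce^{\beta t/2}\norm h_H\le Ce^{\beta t/2}\norm\phi_{2\lambda},
\]
uniformly in $\omega$. In particular, $k$ is continuous, $k(0)=0$, and $k(t)=O(e^{\beta t/2})$.

Write $\hat h(z):=\int_0^\infty e^{-zt}h(t)\dd t$. On the line $\Re z=\beta$, the equation $p'=(\gamma+i\omega)p-h$ and the definition of $V^\omega$ give
\[
\widehat{V^\omega p^\omega}(z)=\frac{\hat h(z)-p^\omega(0)}{(\gamma+i\omega-z)(D+z-i\omega)} .
\]
We integrate against $g$, substitute $\hat h=\hat\phi+\hat k$, and solve for $\hat k$:
\[
\hat k(z)=Q(z):=\frac{\kappa}{2-\kappa P(z)}\int_\R\frac{\hat\phi(z)-p^\omega(0)}{(\gamma+i\omega-z)(D+z-i\omega)}\,g(\rd\omega),\qquad\Re z=\beta .
\]
The function $Q$ is holomorphic on a neighborhood of $\Sigma$. On $\Sigma$ we have $|\hat\phi|\le\norm\phi_{2\lambda}/\lambda$, so \eqref{eq:W} yields $|Q(x+iy)|\le C\norm\phi_{2\lambda}W(y)$. Since $W$ is integrable and vanishes at infinity, Fourier inversion and Cauchy's theorem give, for all $t\ge0$,
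\[
k(t)=\frac1{2\pi i}\int_{\Re z=\beta}e^{zt}Q(z)\dd z=\frac1{2\pi i}\int_{\Re z=-\lambda}e^{zt}Q(z)\dd z .
\]
Therefore $|k(t)|\le Ce^{-\lambda t}\norm\phi_{2\lambda}$, and $\norm h_\lambda\le C\norm\phi_{2\lambda}$. \qed

\section{Estimates}\label{sec:estimates}

Fix $\lambda\in(0,D/2)$ and set $r_0:=\min\{1,\beta\lambda/2,\beta^2/8\}$.

\subsection{The optimal control problem}

To ensure measurability in $\omega$, we construct processes as Borel functions $\xi(t,x,\omega,b)$ of the time, the initial state, the frequency and a path $b\in C(\R_+)$. They depend on $b$ only through its restriction to $[0,t]$. Those with $\norm\xi_\lambda:=\sup e^{\lambda t}|\xi|<\infty$ form a Banach space, the supremum being over all four variables. On such functions we use the explicit version
\[
(R\xi)(t,x,\omega,b)=\int_t^\infty e^{-\beta(s-t)}\,\E\,\xi\big(s,x,\omega,b_{\cdot\wedge t}+B_{(\cdot-t)^+}\big)\dd s
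\]
of the operator $R$. Substituting $(x,b)=(X_0,B)$ gives progressively measurable processes, and their laws are Borel in $(t,\omega)$ by Fubini's theorem.

Let $X^\alpha$ be the state \eqref{eq:X} associated with $\alpha$. For every $\ell\ge0$,
\begin{equation}\label{eq:basic}
\norm{R\xi}_\ell\le\frac{\norm\xi_\ell}{\beta},\qquad
|X^\alpha-X^{\tilde\alpha}|\le\frac{\norm{\alpha-\tilde\alpha}_\lambda}{\lambda}.
\end{equation}

\begin{lemma}\label{lem:control}
For $\norm h_\lambda\le r_0$, equation \eqref{eq:foc} has a solution $\alpha^h$, with
\[
\norm{\alpha^h}_\lambda\le\frac1\beta\norm h_\lambda,\qquad
\norm{\alpha^h-\alpha^{\tilde h}}_\lambda\le\frac2\beta\norm{h-\tilde h}_\lambda .
\]
For every $\omega$ and $X_0$, it is the unique minimizer of $J^{\omega,h}$, up to null sets.
\end{lemma}

\begin{proof}
Set $T_h\alpha:=R\Im(he^{-iX^\alpha})$. By \eqref{eq:basic} and $r_0\le\beta\lambda/2$,
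\[
\norm{T_h\alpha}_\lambda\le\frac1\beta\norm h_\lambda,\qquad
\norm{T_h\alpha-T_{\tilde h}\tilde\alpha}_\lambda\le\frac1\beta\norm{h-\tilde h}_\lambda+\frac12\norm{\alpha-\tilde\alpha}_\lambda .
\]
The contraction principle gives $\alpha=\alpha^h$ and both bounds.

Let $\alpha+\eta$ be any other control. Its state is $X+Y$, where $X=X^\alpha$ and $Y_t:=\int_0^t\eta_s\dd s$. The function $e^{-\beta t/2}Y_t$ is the convolution on $\R_+$ of $e^{-\beta t/2}\eta_t$ with $e^{-\beta t/2}$. So Young's inequality gives $\norm Y_H\le\frac2\beta\norm\eta_H$. By Taylor's formula and $|h|\le\beta^2/8$,
\[
J^{\omega,h}(\alpha+\eta)-J^{\omega,h}(\alpha)\ge
\E\int_0^\infty e^{-\beta t}\Big[\alpha\eta-Y\Im\big(he^{-iX}\big)\Big]\dd t
+\frac12\,\E\norm\eta_H^2-\frac{\beta^2}{16}\,\E\norm Y_H^2 .
\]
By Fubini's theorem and conditioning, the first term equals $\E\int_0^\infty e^{-\beta t}\eta\,[\alpha-R\Im(he^{-iX})]\dd t$, which is zero. The other two terms add up to at least $\frac14\E\norm\eta_H^2$.
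\end{proof}

\subsection{Proof of Proposition~\ref{pr:nonlinear}}

Existence, uniqueness and measurability of the best responses have just been established. Fix $\omega$ and take $X_0\sim\nu^\omega$. Set $r:=\norm h_\lambda+\norm{\tilde h}_\lambda\le2$, and let $\Delta$ denote the difference between the quantities attached to $h$ and to $\tilde h$. The constants below do not depend on $\omega$ or $\nu$.

By \eqref{eq:p}, \eqref{eq:basic} and Lemma~\ref{lem:control}, for $|n|\le2$,
\begin{equation}\label{eq:est1}
\norm p_\lambda+\norm\alpha_\lambda\le Cr,\qquad
\norm{\Delta p}_\lambda+\norm{\Delta\alpha}_\lambda+\norm{\Delta e^{inX}}_0\le C\norm{\Delta h}_\lambda .
\end{equation}
For $n=1,2$, we have $|Z_n(0)|\le2\dist(\nu^\omega)$, $\Delta Z_n(0)=0$ and $Dn^2>\lambda$. Solving \eqref{eq:Z} by variation of constants therefore gives
\begin{equation}\label{eq:est2}
\norm{Z_n}_\lambda\le C\big(\dist(\nu^\omega)+r\big),\qquad
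\norm{\Delta Z_n}_\lambda\le C\norm{\Delta h}_\lambda .
\end{equation}
The first bound, with $\tilde h=0$, implies \eqref{eq:modes}.

Next, Lemma~\ref{lem:identity} gives $Z_1(t)=e^{-(D-i\omega)t}Z_1(0)+V^\omega(\frac12p^\omega+q^\omega)(t)$. We multiply by $\kappa$ and integrate against $g$. The order parameter of the best responses is thus $\phi_\nu+\kappa Lh+N(h)$, with
\[
N(h):=\kappa\int_\R V^\omega q^\omega\,g(\rd\omega).
\]
If $h=0$, then $p=0$ and $q=0$, so $N(0)=0$.

Each of the two terms of $q$ in \eqref{eq:identity} contains two factors that decay like $e^{-\lambda t}$, namely $\bar pZ_2$ and $\alpha p$. We change one factor at a time, using $\norm{\xi\zeta}_{2\lambda}\le\norm\xi_\lambda\norm\zeta_\lambda$ together with \eqref{eq:basic}--\eqref{eq:est2}. This gives
\[
\norm{\Delta(\bar pZ_2)}_{2\lambda}\le C\big(\dist(\nu^\omega)+r\big)\norm{\Delta h}_\lambda,\qquad
\big\lVert\Delta\big(e^{iX}R\Re(\alpha pe^{-iX})\big)\big\rVert_{2\lambda}\le C(r+r^2)\norm{\Delta h}_\lambda .
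\]
Hence $\norm{\Delta q^\omega}_{2\lambda}\le C(\dist(\nu^\omega)+r)\norm{\Delta h}_\lambda$. Finally, $\norm{V^\omega k}_{2\lambda}\le\norm k_{2\lambda}/(D-2\lambda)$, and integration against $g$ yields \eqref{eq:N}. \qed

\begin{thebibliography}{99}

\bibitem{CCS1} R.~Carmona, Q.~Cormier and H.~M. Soner. Synchronization in a Kuramoto mean field game. \emph{Comm. Partial Differential Equations}, 48(9):1214--1244, 2023.

\bibitem{CCS2} R.~Carmona, Q.~Cormier and H.~M. Soner. Kuramoto mean field game with intrinsic frequencies. arXiv:2509.18000, 2025.

\bibitem{CD} R.~Carmona and F.~Delarue. Probabilistic analysis of mean-field games. \emph{SIAM J. Control Optim.}, 51(4):2705--2734, 2013.

\bibitem{CC} A.~Cesaroni and M.~Cirant. Stationary equilibria and their stability in a Kuramoto MFG with strong interaction. arXiv:2307.09305, 2023.

\bibitem{CDB} M.~Cirant and N.~De Bernardi. The local turnpike property in mean field control and games with quadratic Hamiltonian. arXiv:2511.18923, 2025.

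\bibitem{CDLM} E.~Continelli, N.~De Bernardi, H.~J. Lam and A.~R. M\'esz\'aros. On monotonicity in mean field games induced by discount factor transformations. arXiv:2611.13939, 2026.

\bibitem{Dietert} H.~Dietert. Stability and bifurcation for the Kuramoto model. \emph{J. Math. Pures Appl.}, 105(4):451--489, 2016.

\bibitem{Hofer} F.~H\"ofer. Convergence of potential mean-field games via Lyapunov methods. arXiv:2604.17639, 2026.

\bibitem{MV} C.~Mouhot and C.~Villani. On Landau damping. \emph{Acta Math.}, 207(1):29--201, 2011.

\bibitem{Munoz} S.~Munoz. Uniqueness of synchronized stationary equilibria in the Kuramoto mean field game. arXiv:2605.13783, 2026.

\bibitem{Penrose} O.~Penrose. Electrostatic instabilities of a uniform non-Maxwellian plasma. \emph{Phys. Fluids}, 3(2):258--265, 1960.

\bibitem{YMMS} H.~Yin, P.~G. Mehta, S.~P. Meyn and U.~V. Shanbhag. Synchronization of coupled oscillators is a game. \emph{IEEE Trans. Automat. Control}, 57(4):920--935, 2012.

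\end{thebibliography}
\end{document}
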